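# A Calculable Landscape with an Optimally Dense Spectrum of D-Term Vacua

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dienes, Dudas and Gherghetta proposed supersymmetric $U(1)^n$ quivers with Fayet-Iliopoulos terms as calculable models of the string landscape, and classified their vacua for $n\le3$. We construct a renormalizable, anomaly-free model of this kind whose extrema can be classified for every $n$ and every quiver. No soft masses are needed, and the allowed range of parameters does not shrink with $n$. The all-to-all quiver has asymptotically $\sqrt e\,(n+1)^{n-1}$ coexisting stable vacua, and these realize every energy that pure $D$-term breaking permits in an Abelian quiver. For random Fayet-Iliopoulos terms, we prove that the largest gap in the bulk of the tree-level spectrum is $n^{-(1+o(1))n}$. This exponent is optimal. We also solve the original chain model for all $n$ at weak and strong Wilson-line coupling, and show that at any coupling it has at most $n+1$ coexisting $F$-flat vacua.

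## 1. Introduction

The landscape approach to the cosmological constant requires a single theory with very many metastable vacua, whose energies are finely spaced near zero [1, 2]. Neither property is easy to establish. In random high-dimensional potentials, almost all extrema are unstable [3]. The spacing is usually estimated from a mean density of vacua [1, 4], and such an estimate does not exclude gaps.

Dienes, Dudas and Gherghetta (DDG) proposed to study these questions in supersymmetric $U(1)^n$ theories with bi-fundamental matter and Fayet-Iliopoulos (FI) terms [5]. They classified the extrema for $n\le3$ and calculated stability probabilities for $n=2$. For general $n$ they exhibited several unstable flux solutions, estimated the number of extrema as $2^{n+1}$, and argued that soft masses would stabilize most of them. They also suggested that an all-to-all quiver with superpotential couplings could have a very large number of stable vacua.

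Dienes and Thomas later obtained $n-1$ coexisting vacua by adding kinetic mixing to the DDG chain [6]. Exponentially many vacua arise from products of nearly decoupled sectors [7], and non-Abelian theories have landscapes of their own [8]. To our knowledge, the proposal of Ref. [5] has not been carried through for general $n$.

Our aim is to carry it through, with the largest number of vacuum energies and the finest spacing that $D$-term breaking allows.

In Sect. 2 we add one neutral field to the FI model. In Sect. 3 we place this system on every link of an arbitrary quiver and find all extrema and their tachyons. On the DDG quiver, $2^{n+1}-1$ vacua are then stable at once. On the all-to-all quiver, the number of distinct vacuum energies is the Bell number $B_{n+1}=n^{(1+o(1))n}$, which we show to be the maximum possible.

In Sect. 4 we return to the original chain and solve it for all $n$. The solution shows why new fields are needed: soft masses stabilize only one extremum at a time, and the tower of Ref. [6] is within two vacua of the largest possible $F$-flat tower.

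In Sect. 5 we show that the spectrum of the new model has no gaps beyond those forced by counting, to leading order in the exponent. The details are in the Appendix, and Sect. 6 discusses the scope of the results.

We work at tree level with a canonical Kähler potential. As in Refs. [5, 6], an extremum is *stable* if its mass matrix is positive apart from eaten Nambu-Goldstone bosons. This includes metastable vacua. A connected family of extrema is counted once.

## 2. A single link: The Fayet-Iliopoulos model with a singlet

Consider the FI model [9], with fields $\Phi^\pm$ of charge $\pm1$, and add a neutral field $S$:

$$W=(m-hS)\,\Phi^+\Phi^-+\tfrac12\mu S^2,\qquad \mu\ge m>0,\quad h>0. \tag{2.1}$$

Such couplings are familiar from mass-deformed $\mathcal N=2$ theories. Aganagic and Beem used FI terms to break supersymmetry in the massive vacua of those theories [10].

It is convenient to define

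$$M=\phi^+\phi^-,\qquad y=|\phi^+|^2-|\phi^-|^2,\qquad R=|\phi^+|^2+|\phi^-|^2=\sqrt{y^2+4|M|^2}.$$

The potential is $|m-hS|^2R+|\mu S-hM|^2+V_D(y)$. We leave $V_D$ unspecified and write $\delta=\partial V_D/\partial y$.

The potential is a strictly convex quadratic in $S$. We may therefore eliminate $S$ without changing the numbers of tachyons and zero modes. With $M_0=\mu m/h^2$ and $R_0=\mu^2/h^2$, this gives

$$u\equiv m-hS=\frac{\mu(M_0-M)}{R_0+R},\qquad V=U+V_D,\qquad U=h^2|M_0-M|^2\frac{R}{R_0+R}. \tag{2.2}$$

For $R>0$, the variables $M$ and $y$ and one phase are regular local coordinates, and $V$ is independent of the phase. There are three classes of extrema:

- **Off:** $\phi^\pm=S=0$. The squared masses are $m^2\pm\delta$ and $\mu^2$.
- **On:** $M=M_0$. The $F$-terms vanish for all $y$, the field $M$ is massive, and stationarity requires $\delta=0$.
- **Barrier:** $R>0$ and $M\ne M_0$.

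The barrier class can be solved explicitly. Let $f(R)=\ln[R/(R_0+R)]$. The gradient of $\ln U$ in the $M$-plane vanishes when

$$\frac{M_0-M}{|M_0-M|^2}=\frac{2M}{R}f'(R).$$

Since $f'>0$, this forces $M$ to be real, with $0<M<M_0$. Set $c=2M/R>0$ and $s=y/R$, so that $c^2+s^2=1$. The condition becomes $R=R_0uc/\mu$. Substituting into Eq. (2.2) and using $\partial U/\partial y=u^2s$, we obtain

$$\Big(1+\frac{c^2}{2}\Big)u+\frac{c\,u^2}{\mu}=m,\qquad y=\frac{R_0}{\mu}\,ucs,\qquad \delta=-u^2s. \tag{2.3}$$

The first equation determines $u>0$ as an increasing function of $|s|$. It also gives $u\ge m/2$, because $\mu\ge m$. Thus $|\delta|\le m^2/6$ implies $|s|\le2/3$.

For $|s|<1/\sqrt2$, the second derivatives at fixed $y$ are

$$\frac{\partial^2\ln U}{\partial(\mathrm{Re}\,M)^2}=-\frac{2}{(M_0-M)^2}-4f'\left[\frac{c^2-s^2}{R}+\frac{c^2}{R_0+R}\right]<0,$$

$$\frac{\partial^2\ln U}{\partial(\mathrm{Im}\,M)^2}=\frac{2}{(M_0-M)^2}+\frac{4f'}{R}>0. \tag{2.4}$$

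The mixed derivative vanishes by symmetry under $M\to\bar M$. The $M$-plane therefore contains exactly one tachyon.

In the same range, both $ucs$ and $u^2s$ have positive derivatives with respect to $s$. The barrier energy is thus an even function $U_b(y)$, with $U_b'=u^2s$ and $U_b''>0$.

Finally, all three classes satisfy

$$y\,\delta\le0, \tag{2.5}$$

whatever the size of $\delta$. This sign will control the coupling between links.

## 3. Building the landscape

### 3.1 How many vacuum energies are possible?

Label the $U(1)$ factors by sites $a=1,\dots,n$, and add an ungauged node $0$. Let $\mathbf e_a$ be the unit vectors of $\mathbb R^n$, with $\mathbf e_0=0$. By an Abelian quiver theory we mean one in which every charge vector has the form $q_i=\mathbf e_a-\mathbf e_b$, where $a=b$ is allowed. The superpotential is arbitrary, and

$$V=\tfrac12g^2\|D\|^2+\sum_i|F_i|^2,\qquad D=\xi+\sum_i|\phi_i|^2q_i. \tag{3.1}$$

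At an $F$-flat extremum, $q_i\cdot D=0$ for every field with a non-zero vacuum expectation value (vev). Also, $D-\xi$ lies in the span of these $q_i$. Hence $D$ is the orthogonal projection of $\xi$ onto the complement of that span.

The fields with vev's connect the nodes $\{0,\dots,n\}$ into the blocks of a partition $\pi$. The projection $P_\pi$ averages $\xi$ over each block, except that it gives zero on the block containing $0$. Thus

$$D=P_\pi\xi,\qquad V_\pi=\frac{g^2}{2}\sum_{C\in\pi,\ 0\notin C}\frac1{|C|}\Big(\sum_{a\in C}\xi_a\Big)^2. \tag{3.2}$$

This is the Abelian case of the standard description of critical points of a quiver moment map [11]. Each block not containing $0$ carries one unbroken $U(1)$. We denote the number of these blocks by $r$.

There are $B_{n+1}$ partitions. Moreover, each span is generated by at most $n$ of the charges. A theory with $N\ge n$ charged fields therefore obeys

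$$\#\{\text{energies of }F\text{-flat extrema}\}\le\min\Big\{B_{n+1},\ \sum_{j\le n}\binom Nj\Big\}\le\Big(\frac{eN}{n}\Big)^n. \tag{3.3}$$

### 3.2 The model and all of its extrema

Take any graph on $\{0,\dots,n\}$ with $E$ links. On each link $\ell=(a,b)$, place fields $\Phi^\pm_\ell$ of charges $\pm q_\ell=\pm(\mathbf e_a-\mathbf e_b)$, a singlet $S_\ell$, and the superpotential (2.1). The theory is renormalizable. It is also vector-like, so all gauge anomalies cancel. The links interact through

$$D=\xi+\sum_\ell y_\ell q_\ell,\qquad \delta_\ell=g^2\,q_\ell\cdot D.$$

We assume only that

$$g^2|\xi_a|\le m^2/12\qquad\text{for all }a. \tag{3.4}$$

The vacuum structure is then as follows.

- There are exactly $3^E$ extrema, one for each assignment of off, on or barrier to the links.
- The number of real tachyons equals the number of barrier links.
- An extremum is stable exactly when it has no barrier links and its on links form a forest, that is, contain no cycle. Its energy is $V_\pi$, where $\pi$ is the partition into trees.
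- The remaining barrier-free extrema are local minima with flat directions.

To prove this, we first bound the $D$-terms at an arbitrary extremum. Suppose that $\max_aD_a>0$, and let $Z$ be the set of sites attaining the maximum. Then

$$\sum_{a\in Z}D_a=\sum_{a\in Z}\xi_a+\sum_\ell y_\ell\,(q_\ell\cdot\mathbf 1_Z).$$

A link contributes to the last sum only if exactly one of its ends lies in $Z$. In that case $\delta_\ell$ is non-zero and has the sign of $q_\ell\cdot\mathbf 1_Z$. By Eq. (2.5) the last sum is non-positive, so $\max D_a\le\max\xi_a$. The same argument applies to a negative minimum. Therefore

$$|D_a|\le\max_b|\xi_b|,\qquad |\delta_\ell|\le m^2/6. \tag{3.5}$$

All off links are thus massive, and all barrier links have $|s|\le2/3$. This maximum principle is the reason that Eq. (3.4) does not involve $n$.

Next we show that each assignment occurs exactly once. Extend $U_b$ beyond the range $|s|\le0.7$ to an even, twice differentiable function with positive second derivative and quadratic growth. For a given assignment, the remaining field equations are the stationarity conditions of

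$$\Psi(y)=\sum_{\text{barrier }\ell}U_b(y_\ell)+\frac{g^2}{2}\Big\|\xi+\sum_{\ell\text{ not off}}y_\ell q_\ell\Big\|^2. \tag{3.6}$$

This function is convex. It is constant under shifts of the on-link variables that leave $D$ unchanged, and it grows in all other directions. Its stationary points therefore form one non-empty affine space.

These points satisfy Eq. (2.5), and hence Eq. (3.5). Since $U_b'\ge0.7\,m^2/4>m^2/6$ at $s=0.7$, they lie in the range where $U_b$ was not modified, and so are true extrema. Conversely, Eq. (3.5) places every true extremum in this range. Including the phases, we obtain exactly one connected family for each assignment.

It remains to examine the mass matrix. Off links decouple at quadratic order. Completing the square in the fluctuation of $M_\ell$ gives two positive modes for each on link. By Eq. (2.4), it gives one positive and one negative mode for each barrier link. What is left is the Hessian of $\Psi$, which is non-negative, and whose kernel is tangent to the family. This proves the tachyon count, and shows that every barrier-free family is a local minimum.

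In a barrier-free family, the zero modes are the phases of the on links and the variations with $\sum_\ell\Delta y_\ell\,q_\ell=0$. The charges of a set of links are linearly independent exactly when those links form a forest. In that case there are no such variations, and every phase is eaten. Otherwise a flat direction remains. The energy follows from Eq. (3.2), which completes the proof.

### 3.3 Counting the vacua

The DDG chain has charges $q_i=\mathbf e_{i-1}-\mathbf e_i$ for $i=1,\dots,n+1$, with $\mathbf e_{n+1}=0$. Its graph is a ring through node $0$.

On this ring our model has $3^{n+1}$ extrema, of which $2^{n+1}-1$ are stable. Exactly $\binom{n+1}{r+1}$ of the stable vacua have $r$ unbroken $U(1)$'s. Each unstable flux solution of Ref. [5] is $F$-flat, so it now has a stable counterpart with the same $D$-terms and energy. All of these coexist in one theory.

For example, take $n=2$ and $g=1$. There are seven stable vacua, three of which are supersymmetric. The other four have energies

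$$\tfrac12\xi_1^2,\qquad \tfrac12\xi_2^2,\qquad \tfrac14(\xi_1+\xi_2)^2,\qquad \tfrac12(\xi_1^2+\xi_2^2).$$

These are the energies of the DDG classes $\{3\}$, $\{1\}$, $\{2\}$ and $\{\emptyset\}$.

Now take the all-to-all quiver, with $E=n(n+1)/2$. Every partition is realized by some forest. Distinct partitions give distinct quadratic forms in Eq. (3.2), so for almost every $\xi$ obeying Eq. (3.4),

$$\#\{\text{energies of stable vacua}\}=B_{n+1}. \tag{3.7}$$

This saturates Eq. (3.3). *Any energy that an $F$-flat extremum can have, in any Abelian quiver theory with the same $g$ and $\xi$, is the energy of a stable vacuum of this model.*

Rényi showed that the number of forests on $K$ labelled nodes is asymptotic to $\sqrt e\,K^{K-2}$, and that the number with $r+1$ trees is asymptotic to $K^{K-2}/(2^rr!)$ for fixed $r$ [12]. Weighting the stable vacua equally, we therefore find

$$\mathcal N_{\rm stable}\sim\sqrt e\,(n+1)^{n-1},\qquad \mathrm{Prob}(r)\to\frac{e^{-1/2}}{2^r\,r!}. \tag{3.8}$$

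For generic $\xi$, supersymmetry is unbroken exactly when $r=0$. The fraction of stable vacua that break it spontaneously thus tends to $1-e^{-1/2}$.

## 4. Solving the original chain for arbitrary $n$

We now compare with the model of Ref. [5]. It has one chiral field on each link of the ring, and $W=\lambda\prod_i\Phi_i$. We take $n\ge2$, set $g=1$, and allow a generic FI term at every site. With $x_i=|\phi_i|^2$,

$$V=\tfrac12\|D\|^2+V_F,\qquad V_F=\lambda^2\sum_i\prod_{l\ne i}x_l,\qquad D_a=\xi_a+x_{a+1}-x_a. \tag{4.1}$$

The $D$-term masses are $\delta_i=D_{i-1}-D_i$, where $D_0=D_{n+1}=0$. They sum to zero. If all $x_i>0$ and $\lambda\neq0$, then $\sum_i\partial V/\partial x_i>0$. Every extremum therefore has at least one vanishing vev.

### 4.1 The solutions of the $D$-term equations

First set $\lambda=0$, and let the vanishing vev's be those of links $i_0<\dots<i_r$. They cut the sites into $r$ inner blocks $\{i_{j-1},\dots,i_j-1\}$ and two outer pieces, which may be empty.

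By Eq. (3.2), $D$ equals the mean $\bar\xi_j$ on the $j$th inner block and vanishes on the outer pieces. The vev's follow from $x_{a+1}=x_a+D_a-\xi_a$. They are positive exactly when two conditions hold:

- **(a)** In each inner block, all proper partial sums of $\xi_a-\bar\xi_j$ are negative.
- **(b)** If the left and right outer pieces are written as one list, its partial sums (including the empty sum) have their strict maximum at the junction.

The non-zero fields have independent charges, so their radial modes are massive and their phases are eaten. The field $\phi_{i_j}$ has squared mass $\bar\xi_j-\bar\xi_{j+1}$, where $\bar\xi_0=\bar\xi_{r+1}=0$. The number of complex tachyons is therefore

$$k=\text{number of ascents in }(0,\bar\xi_1,\dots,\bar\xi_r,0). \tag{4.2}$$

For $r\ge1$ we have $1\le k\le r$. These solutions are $F$-flat, so they are extrema for every $\lambda$. For $r\ge2$ their masses are independent of $\lambda$. For $r=1$, the two vanishing fields have squared masses $\pm\bar\xi_1+\lambda^2\prod_{x_l>0}x_l$.

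For $r=0$, condition (b) selects exactly one solution, the endpoint of the supersymmetric flat direction.

### 4.2 The limits $\lambda\to0$ and $\lambda\to\infty$

Only extrema with a single vanishing vev, say $x_j=0$, move with $\lambda$. They obey

$$x_i\delta_i=-t\quad(i\ne j),\qquad t=\lambda^2\prod_{l\ne j}x_l. \tag{4.3}$$

Summing over $i$ gives $D\cdot(D-\xi)=-nt$. Hence $\|D\|\le\|\xi\|$, and both $x$ and $t$ are bounded uniformly in $\lambda$.

As $\lambda\to0$, Eq. (4.3) forces all $\delta_i\to0$. The only possible limit is the $r=0$ solution above, and the implicit function theorem continues it uniquely to small $\lambda$. Its radial modes remain massive, and $\phi_j$ has squared mass $\sum_i\partial V_F/\partial x_i>0$. *For small $\lambda$ there is thus exactly one stable vacuum.*

As $\lambda\to\infty$, the product $\prod_{l\neq j}x_l$ tends to zero. The smallest $x_l$ then tends to zero, and by Eq. (4.3) so does $t$. Any limit point is a solution of Sect. 4.1 with $r\ge1$ and $\delta_i\le0$ for all $i\ne j$. In other words, it has $k=r$.

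At such a point, the Jacobian of the functions $x_i\delta_i$ is block triangular and invertible. The first equation in (4.3) therefore has a unique analytic solution $x(t)$ nearby, with $x_i=t/|\delta_i|+O(t^2)$ for the $r$ small fields. The second equation becomes

$$\lambda^{-2}=t^{r-1}\,[\,C+O(t)\,],\qquad C>0.$$

For large $\lambda$, this has no small root if $r=1$, and exactly one small positive root if $r\ge2$.

The resulting extremum is unstable. Indeed, for two of the small fields, the variation $(\Delta x_i,\Delta x_{i'})=(x_i,-x_{i'})$ has second derivative $-2t+O(t^2)$. *For large $\lambda$, the stable vacua are thus exactly the solutions with $r=1$.*

### 4.3 Landscape probabilities

Let $\xi$ have any probability density invariant under permutations and sign changes of its components. This includes the flat measure of Ref. [5], with a spherical or cubic cutoff. For $r\ge1$, the mean number of solutions with $r$ unbroken $U(1)$'s and $k$ tachyons is

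$$\langle\mathcal N_{r,k}\rangle=\frac1{n!}\left[{n+1\atop r+1}\right]A(r,k-1). \tag{4.4}$$

The bracket counts permutations of $n+1$ objects with $r+1$ cycles. The Eulerian number $A(r,k-1)$ counts permutations of $r$ objects with $k-1$ ascents.

For the Gaussian measure, Eq. (4.4) is equivalent by binomial inversion to the formula of Godland and Kabluchko for angle sums of orthoschemes [13]. We give a direct derivation which covers all of the above measures.

Fix generic $\xi$ and sum over its $2^nn!$ signed permutations. Among the cyclic rotations of an inner block, exactly one satisfies (a), namely the one starting just after the maximum of the centered partial sums. This is Spitzer's cycle lemma [14]. Similarly, any ordered outer list has exactly one junction satisfying (b).

Close the outer list into a cycle by adding the symbol $0$. For fixed signs, an ordering of the $\xi_a$ together with a solution is then the same thing as a permutation of $\{0,\dots,n\}$ with $r+1$ cycles, together with an ordering of the $r$ cycles that avoid $0$.

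Now fix this permutation and vary the signs and the order of the cycles. Reversing all signs in one cycle reverses its mean. The signs of the $\bar\xi_j$ and the order of their magnitudes are therefore uniformly distributed. In Eq. (4.2), we may thus replace the $\bar\xi_j$ by independent uniform variables on $(-\frac12,\frac12)$.

Regard $(0,\bar\xi_1,\dots,\bar\xi_r)$ as a cyclic sequence. Its number of ascents does not change if its smallest entry is replaced by a new largest one. We may therefore add $1$ to each negative entry, in increasing order. The $r$ entries become independent and uniform on $(0,1)$, so $k-1$ is the number of ascents of a uniform permutation. (This fact about cyclic ascents is known [15].) Equation (4.4) follows.

Let $\mathcal N$ be the total number of extrema at small $\lambda$. The generating function for cycles gives

$$\sum_{n\ge0}\langle\mathcal N\rangle z^n=\sum_{r\ge0}\frac{[-\ln(1-z)]^r}{1-z}=\frac1{(1-z)\,[1+\ln(1-z)]}. \tag{4.5}$$

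The nearest singularity is a simple pole at $z=1-1/e$. Including the results of Sect. 4.2, we obtain

$$\begin{aligned}
\lambda\to0:&\quad \mathcal N_{\rm stable}=1, &&\langle\mathcal N_{\rm all}\rangle=\langle\mathcal N\rangle\sim\Big(\frac e{e-1}\Big)^{n+1},\\
\lambda\to\infty:&\quad \langle\mathcal N_{\rm stable}\rangle=H_n, &&\langle\mathcal N_{\rm all}\rangle=\langle\mathcal N\rangle+n-1-H_n,
\end{aligned} \tag{4.6}$$

where $H_n=1+\frac12+\dots+\frac1n$. The second line uses $\langle\mathcal N_{1,1}\rangle=H_n$ and $\sum_{r\ge2}\langle\mathcal N_{r,r}\rangle=n-H_n$.

For $n=2$ we find $\langle\mathcal N\rangle=7/2$. Half of the plane has three extrema and half has four, which reproduces the DDG probability $7/24$. At large $\lambda$ we find $3/2$ stable extrema out of $3$, in agreement with their value $1/2$.

DDG averaged the ratio of stable to total extrema. For general $n$ and $\lambda\to0$, this average satisfies

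$$\frac1{\langle\mathcal N\rangle}\le\Big\langle\frac1{\mathcal N}\Big\rangle\le\Big(\frac{37}{72}\Big)^{\lfloor n/3\rfloor}. \tag{4.7}$$

The lower bound is Jensen's inequality. For the upper bound, count only those solutions in which each of $\lfloor n/3\rfloor$ consecutive triples of sites is a union of inner blocks, and any leftover sites are single inner blocks. By (a), the six orderings of a triple admit $1,2,2,2,3$ and $4$ subdivisions. The mean reciprocal is $37/72$, and the triples may be permuted independently.

### 4.4 Soft masses and kinetic mixing

Now let $V=V_0+V_F$, with

$$V_0=\tfrac12D^TGD+\sum_i\tilde m_i^2x_i,$$

where $G$ is positive definite and $\tilde m_i^2\ge0$. The FI terms need no longer be generic.

The function $V_0$ is convex on the orthant $x_i\ge0$, and the map $\phi\mapsto x$ onto the orthant is open. At $\lambda=0$, every local minimum is therefore global, and the minima form one connected set. Soft masses can change which extremum is stable, but they cannot make two vacua coexist.

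For $\lambda\ne0$, an $F$-flat vacuum has at least two vanishing vev's. If it has three or more, the first $x$-derivatives of $V_F$ vanish there, so it minimizes $V_0$ on the whole orthant.

If it has exactly two, $x_i=x_j=0$, then $\partial_lV_0=0$ for all other $l$. Since $\sum_lq_l=0$, we also have

$$\partial_iV_0+\partial_jV_0=\sum_l\tilde m_l^2\ge0.$$

One of the two terms, say $\partial_jV_0$, is non-negative. The vacuum then minimizes $V_0$ on the facet $x_i=0$.

In both cases the vacuum minimizes $V_0$ on some facet. Any $n$ of the charges are independent, so $V_0$ is strictly convex on each facet. Hence *the chain has at most $n+1$ stable $F$-flat vacua*. The $n-1$ vacua of Ref. [6] are of this type.

Finally, consider the general-$n$ setting of Ref. [5], in which $G=1$ and only $\xi_1$ and $\xi_n$ are non-zero. For $3\le i\le n-1$, stationarity at $x_i>0$ gives $2x_i-x_{i-1}-x_{i+1}\le0$. A convex sequence cannot be positive between two zeros, so the vanishing vev's among $x_2,\dots,x_n$ must be consecutive. At most $2n(n-1)+4$ of the $2^{n+1}$ classes can then occur. The exponential growth in Eq. (4.6) requires FI terms in the interior.

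## 5. The spectrum and the cosmological constant

We return to the model of Sect. 3. Following the approximation of Ref. [5], we represent the negative supergravity contribution to the vacuum energy by a constant $-\Lambda$. The question is how accurately some stable vacuum cancels it.

It costs nothing to vary the number of fields as well. Divide the $n$ sites into groups of size $d$. Link every pair of sites within a group, and link every site to node $0$. This quiver has $n(d+1)$ charged fields, and $d=n$ is the all-to-all case.

Draw the $\xi_a$ independently from a fixed density with mean zero and variance $\sigma^2$, supported in the range (3.4). We assume that the density is bounded, and that it is continuous and positive at the origin. The flat measure is an example.

All vacuum energies lie between $0$ and $\frac12g^2\|\xi\|^2$, and the latter is asymptotic to $V_*=\frac12ng^2\sigma^2$. For fixed $0<\epsilon<\frac12$, define the worst-case residual

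$$\Delta=\max_{\epsilon V_*\le\Lambda\le(1-\epsilon)V_*}\ \ \min_{\text{stable vacua}}|V-\Lambda|. \tag{5.1}$$

Our result is that *as $n$ and $d$ tend to infinity, at any relative rate,*

$$\frac{\ln(\Delta/g^2\sigma^2)}{n\ln d}\ \longrightarrow\ -1\qquad\text{in probability}. \tag{5.2}$$

For the all-to-all quiver, this says that $\Delta=n^{-(1+o(1))n}g^2\sigma^2$. A single typical choice of FI terms achieves this accuracy for every $\Lambda$ in the range.

One half of Eq. (5.2) follows by counting. By Eq. (3.3) there are at most $[e(d+1)]^n$ levels, and intervals of radius $\Delta$ around them must cover the range. Therefore

$$\Delta\ge\frac{(1-2\epsilon)V_*}{2\,[e(d+1)]^n}. \tag{5.3}$$

The same bound holds for the $F$-flat vacua of every Abelian quiver theory with this rank and this number of charged fields. For $d=n$, the bound $B_{n+1}\le(n+1)!$ shows that adding further fields cannot improve the exponent either.

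The other half requires showing that the levels neither cluster nor leave holes. This is not automatic, because all of them are quadratic forms in the same $n$ random numbers. We prove it in the Appendix.

For comparison, $n$ decoupled two-vacuum sectors [7] have $2^n$ levels, and their gaps cannot be smaller than exponential in $n$. Lueker proved that random subset sums do attain exponentially small gaps [16].

## 6. Discussion

We have given a landscape of the type proposed in Ref. [5] in which the extrema, their tachyons, and the energies of all stable vacua are known for every $n$. Within the class of $F$-flat vacua of Abelian quivers, it has the largest possible number of vacuum energies and the best possible exponent for their spacing.

The comparison with the original chain identifies the mechanism. The $D$-term potential is convex in the $|\phi_i|^2$, and soft masses preserve this convexity. One Wilson-line operator raises the number of $F$-flat vacua to at most $n+1$. A barrier on each link stabilizes every partition of the nodes. The two-state links resemble the sectors of Ref. [7], but their energies do not add: they depend on which nodes the links connect.

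Several limits should be kept in mind. Our model enlarges the field content of Ref. [5] by conjugate fields and singlets. Its growth is factorial in the gauge rank, and is not factorial in the number of chiral fields. The optimality statements do not cover $F$-term breaking. For the original chain, we have not counted the extrema with $F\neq0$ at intermediate $\lambda$, and Eq. (4.7) only brackets the averaged ratio.

Equation (5.2) concerns the tree-level spectrum with a constant offset. Loop and supergravity corrections will move individual levels by much more than $\Delta$, and we have not proved that the corrected spectrum has the same gap exponent. We have also not computed tunneling rates. The saddle points found in Sect. 3.2 provide a starting point for that calculation.

## Appendix

Here we prove the upper bound on $\Delta$ in Eq. (5.2). We use a second-moment estimate, as in number partitioning [17], and Lueker's method of following the measure of the covered set [16]. The strategy of first finding one dense interval also appears in Ref. [18]. Those works treat linear sums, whereas we need a factorially large family of quadratic forms.

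Rescale so that $g^2=2$ and $\sigma=1$. Then $V_\pi=\|P_\pi\xi\|^2$ and $V_*=n$. We write "whp" for "with probability tending to one". Fix $0<\alpha<\epsilon/4$, and set

$$\eta=d^{-(1-3\alpha)n}.$$

Since $\alpha$ can be arbitrarily small, it suffices to show that $\Delta\le2\eta$ whp.

Call the first $d'=\lfloor(1-2\alpha)d\rfloor$ sites of each group *main* sites. From the others, select $2T$ *fine* sites, where $T=\lfloor\sqrt n\rfloor$, and $\lfloor\alpha n\rfloor$ *coarse* sites. We treat the three sets separately, and their energies add. A site left as a singleton contributes $X_a=\xi_a^2$. Any site not otherwise assigned is attached to node $0$ and contributes nothing.

The density of $X$ is $O(X^{-1/2})$, and it is bounded below on some interval $(0,2w]$. The difference $Y=X-X'$ of two independent copies therefore has density at least some $c_0>0$ on $[-w,w]$. Its density is also bounded on $w/4\le|Y|\le w/2$. Define

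$$\beta=\tfrac12\alpha\,\langle X\,\mathbf 1_{X\le w}\rangle>0.$$

Finally, fix $\theta\in(0,1)$ and let $\Lambda_\theta=\theta(1-2\alpha)n$.

**Step 1: Many levels lie near $\Lambda_\theta$.** Divide the range of $\xi$ into $L$ intervals, or bins, of probability $1/L$. Here $L>1/\alpha$ is a large constant. Let $\hat\xi_a$ be the conditional mean of $\xi_a$ given its bin. If $\Omega$ is the diameter of the support, then

$$1-\langle\hat\xi_a^2\rangle=\langle(\xi_a-\hat\xi_a)^2\rangle\le\Omega^2/L.$$

Hence $\|\xi-\hat\xi\|^2\le2n\Omega^2/L$ whp.

Call a group *good* if each bin contains at least $b=\lfloor d'/L-d^{2/3}\rfloor$ of its main sites. By Chebyshev's inequality, a group is good with probability at least $1-d^{-1/3}$. Thus all but a fraction $o(1)$ of the groups are good whp.

Put $k_1=\lfloor\theta b/L\rfloor$ and $k_2=\lfloor(1-\theta)b\rfloor$. In each bin of each good group, call the first $Lk_1$ main sites *sorted* and the next $k_2$ *mixed*. Let $\mathcal F$ be the family of partitions in which, within each good group,

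- the sorted sites form blocks of $L$ sites from a single bin, and
- the mixed sites form blocks containing one site from each bin.

The family depends only on the bin labels, and each member is realized by a stable vacuum. The number of choices in one good group is

$$\left[\frac{(Lk_1)!}{k_1!\,(L!)^{k_1}}\right]^L(k_2!)^{L-1}=d^{(1-1/L+o(1))\,d'}.$$

Since $(1-1/L)(1-2\alpha)>1-3\alpha$, we have $\eta|\mathcal F|\ge1$ whp.

For $\pi\in\mathcal F$, the vector $P_\pi\hat\xi$ equals $\hat\xi$ on the sorted sites. It vanishes elsewhere, because the bin means sum to zero. Therefore $\|P_\pi\hat\xi\|^2=\langle\hat\xi_a^2\rangle\Lambda_\theta+o(n)$.

Also, $\|P_\pi\xi-P_\pi\hat\xi\|\le\|\xi-\hat\xi\|$. It follows that $|V_\pi-\Lambda_\theta|=O(n/\sqrt L)$, with a constant depending only on $\Omega$. Choosing $L$ large enough, we have whp

$$|V_\pi-\Lambda_\theta|\le\beta n/8\qquad\text{for all }\pi\in\mathcal F. \tag{A.1}$$

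**Step 2: These levels do not cluster.** Condition on the bin labels. The $\xi_a$ remain independent, with bounded densities.

Take distinct $\pi,\pi'\in\mathcal F$. They use the same sites in blocks of the same size $L$, so $P_\pi-P_{\pi'}$ has zero diagonal. It also has some off-diagonal entry $\pm1/L$, say at $(a,a')$. Thus

$$V_\pi-V_{\pi'}=\pm\frac2L(\xi_a-z_1)(\xi_{a'}-z_2)+z_3,$$

where the $z_j$ depend only on the other FI terms.

Integrating over $\xi_a$ bounds the probability of $|V_\pi-V_{\pi'}|\le2\eta$ by $\min\{1,\,C\eta/|\xi_{a'}-z_2|\}$. Integrating next over $\xi_{a'}$ gives $O(\eta\ln(1/\eta))=O(\eta\,n\ln n)$.

Now count the ordered pairs of levels within $2\eta$ of each other, including $\pi=\pi'$. Since $\eta|\mathcal F|\ge1$, the mean count is $O(|\mathcal F|^2\eta\,n\ln n)$. By Markov's inequality, the count is at most $|\mathcal F|^2\eta\,n^2$ whp.

Let $\mathcal A$ be the union of the intervals $[V_\pi-\eta,V_\pi+\eta]$. Applying the Cauchy-Schwarz inequality to the sum of their indicator functions gives

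$$|\mathcal A|\ge\frac{(2\eta|\mathcal F|)^2}{2\eta\cdot|\mathcal F|^2\eta\,n^2}=\frac2{n^2}. \tag{A.2}$$

By Eq. (A.1), $\mathcal A$ lies in an interval of length $O(n)$. Some interval $I$ of length $w$ therefore has $|\mathcal A\cap I|\ge n^{-4}$ for large $n$.

**Step 3: The fine sites fill $I$.** Pair up the fine sites, and leave exactly one site of each pair as a singleton. The $j$th pair contributes either $X_j'$ or $X_j'+Y_j$. The $Y_j$ are independent of each other and of $\mathcal A$ and $I$. Define

$$\mathcal A_0=\mathcal A\cap I,\qquad \mathcal A_j=\big[\mathcal A_{j-1}\cup(\mathcal A_{j-1}+Y_j)\big]\cap I.$$

Every point of $\mathcal A_T+\sum_jX_j'$ is within $\eta$ of the energy of a stable vacuum.

Let $\rho=\min\{|\mathcal A_{j-1}|,\,w-|\mathcal A_{j-1}|\}$. The gain in measure at step $j$ lies between $0$ and $\rho$. Its conditional mean is at least

$$c_0\,|\mathcal A_{j-1}|\,(w-|\mathcal A_{j-1}|)\ge2\kappa\rho,\qquad \kappa=c_0w/4.$$

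The gain is therefore at least $\kappa\rho$ with conditional probability at least $\kappa$.

While less than half of $I$ is covered, each such success multiplies the covered measure by at least $1+\kappa$. Afterwards, each multiplies the uncovered measure by at most $1-\kappa$. Thus $O(\ln n)$ successes reduce the uncovered measure to $1/n$. This happens within the first $T/2$ steps whp.

We divide the later steps into rounds. A round lasts until we have seen one shift $Y\in[w/4,w/2]$ and then one shift $Y'\in[-w/2,-w/4]$. Rounds have bounded mean length, and $Y$ and $Y'$ have densities bounded by a constant $K$.

Suppose that a round starts with an uncovered set $\mathcal U$ of measure $\nu$. For $z$ in the right half of $I$, the point $z-Y$ lies in $I$. So $z$ can remain uncovered only if both $z$ and $z-Y$ lie in $\mathcal U$. The same holds in the left half with $Y'$. The mean uncovered measure after the round is therefore at most $K\nu^2$.

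By Markov's inequality, the new measure is at most $\nu^{3/2}$, except with probability $K\nu^{1/2}$. Starting from $\nu\le1/n$, these failure probabilities sum to $o(1)$. After $\lceil5\ln n\rceil$ rounds, which whp fit into the remaining steps, we have

$$\nu\le n^{-n^2}<\eta.$$

Every point of $I$ is then within $\eta$ of $\mathcal A_T$. Hence every point of $I'=I+\sum_jX_j'$ is within $2\eta$ of a vacuum energy. The shift $\sum_jX_j'$ is $O(\sqrt n)$, so by Eq. (A.1) the interval $I'$ lies within $\beta n/4$ of $\Lambda_\theta$.

**Step 4: The coarse sites extend the interval.** By the law of large numbers, the coarse sites with $X_a\le w$ have $\sum X_a\ge\beta n$ whp. Detach them from node $0$ one at a time. Each shifts the energy by at most $w$, so successive translates of $I'$ overlap. Every point of

$$\big[\Lambda_\theta+\tfrac14\beta n,\ \Lambda_\theta+\tfrac34\beta n\big]$$

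is therefore within $2\eta$ of a vacuum energy whp.

Since $\beta\le\alpha/2$ and $\alpha<\epsilon/4$, finitely many values of $\theta$, chosen independently of $n$, give intervals covering $[\epsilon n,(1-\epsilon)n]$. Thus $\Delta\le2\eta$ whp. Together with Eq. (5.3), this proves Eq. (5.2).
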